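\documentclass{article}
\usepackage{amsmath}
\newcommand{\E}{\mathrm{E}\,}

\begin{document}

\title{Parameters of the embryos distribution under nonlinear
dynamic conditions, with guaranteed errors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The kinetics of homogeneous nucleation under dynamic conditions
\cite{Kuni,PRE} comes down to the following problem. {\it
For a given source $\varphi$, the spectrum $f$ and the amount $g$ of
condensed vapor satisfy
\begin{equation}\label{bal}
f=e^{\varphi-g},\qquad g=I^4f,\qquad
(I^jf)(z)=\int_{-\infty}^z\frac{(z-x)^{j-1}}{(j-1)!}f(x)\,dx .
\end{equation}
One needs the height $f_m=\max f$, the width
$x_p=(2/|(\ln f)''|)^{1/2}$ at the maximum, and the total number of
droplets $N=\int f\,dz$.}
This is the balance equation of Kurasov \cite{Simple}, with $g$ multiplied
by $\Gamma/\Phi_*$ and $f$ by $6\Gamma/\Phi_*$. There
$\varphi=\mathrm{const}+cz+lz^2$ with $l\le0$.

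In \cite{Simple} the three parameters are found from a Gaussian
approximation of the peak (see also \cite{Several}). For $l=0$ the
resulting $N$ is reported to be $3\%$ above a higher iteration, and the
extension to $l<0$ is asserted without proof. Later work on the linear
source gives approximations tested against a numerical solution
\cite{Various}, a proof that the iterations converge \cite{Properties}, and
the estimate $15\%$ for the error of the first iteration \cite{Multi}.
Approximate formulas are also known for related models
\cite{Burst,Diffusion}. I know of no proven error bound for a nonlinear
source. Three results are proved here.
\begin{itemize}
\item For all $l\le0$, one maximization of an explicit function and two
algebraic equations give $f_m$ within $0.24\%$, $x_p$ within $0.06\%$ and
$N$ within $0.85\%$. At $l=0$ the formulas of \cite{Simple} turn out to be
in error by about $6\%$, $21\%$ and at least $3.7\%$, respectively.
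\item For every concave source, parabolic or not, the iterations contract
with ratio $1/40$ on the whole time axis.
\item The number of droplets obeys a comparison principle. It implies that
the relative error of the first iteration is largest for the linear source,
among all concave sources.
\end{itemize}
The iterations and the idea of expanding at the maximum of supersaturation
come from the works cited. No numerical solution of (\ref{bal}) is used in
the proofs.

We begin with the integral in (\ref{bal}). Let $\varphi$ be continuously
differentiable and concave, with $\varphi\to-\infty$ as $z\to-\infty$. Put
$$
F_0=e^\varphi,\qquad F_j=I^jF_0,\qquad b_j=F_j'/F_j,\qquad w=F_4 .
$$
The function $w$ increases from $0$ to $\infty$ and can serve as time. If
$b_{j-1}$ is nonincreasing, then $F_{j-1}=I(b_{j-1}F_{j-1})\ge b_{j-1}F_j$.
So $b_j\ge b_{j-1}$ and $b_j'=b_j(b_{j-1}-b_j)\le0$. This gives the
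classical fact that
\begin{equation}\label{order}
\varphi'=b_0\le b_1\le b_2\le\dots,\qquad
\mbox{and all $b_j$ are nonincreasing.}
\end{equation}

{\it Let $U_1,\dots,U_4$ be independent and uniform on $(0,1)$. For
$j\le4$ and every nondecreasing $\psi$ that is bounded near zero,
\begin{equation}\label{chain}
I^j[F_0\psi(w)]\le F_j\,\E\psi(wU_1\cdots U_j).
\end{equation}
In particular, $I^4[F_0w^k]\le w^{k+1}/(k+1)^4$ for $k\ge0$.}

To prove this, put $X_j=z$ and define $X_{j-1},\dots,X_0$ by
$F_i(X_{i-1})=U_iF_i(X_i)$. Given $X_i$, the point $X_{i-1}$ has density
$F_{i-1}(x)/F_i(X_i)$ on $x<X_i$. The product of these densities is
$F_0(X_0)/F_j(z)$, so the left side of (\ref{chain}) equals
$F_j\,\E\psi(w(X_0))$. Since $b_4\ge b_i$, we have
$w(X_{i-1})\le U_iw(X_i)$, and (\ref{chain}) follows.

\bigskip
{\bf Approximation of the spectrum by iterations}
\medskip

Define $g_0=0$, $f_k=F_0e^{-g_k}$, $g_{k+1}=I^4f_k$ and $N_k=\int f_k\,dz$.
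Thus $g_1=w$, and we call $N_1$ the first iteration for $N$.

{\it For every concave source, (\ref{bal}) has exactly one solution. It
satisfies
\begin{equation}\label{slope}
\frac1{1+w/8}\le\frac{dg}{dw}\le1,\qquad L(w):=8\ln(1+w/8)\le g\le w .
\end{equation}
For all $k\ge1$,
\begin{equation}\label{rate}
|g_k-g|\le\frac{w^2}{16\cdot40^{k-1}},\qquad
\int|f_k-f|\,dz\le\frac4{15}\,\frac{\max(N,N_k)}{40^{k-1}} .
\end{equation}}
The last factor in front of $\max(N,N_k)$ is $0.67\%$ for $k=2$ and
$0.017\%$ for $k=3$.

Let $0\le\tilde g\le w$ and $G=I^4[F_0e^{-\tilde g}]$. By (\ref{chain}),
$$
1\ge\frac{dG}{dw}=\frac{I^3[F_0e^{-\tilde g}]}{F_3}\ge\E e^{-wU_1U_2U_3}.
$$
We claim that the last mean is at least $1/(1+w/8)$. Multiply both
functions by $w$ and apply $(w\,d/dw)^2$. The results are $1-e^{-w}$ and
$w(1-w/8)/(1+w/8)^3$. The inequality $v\coth v\le1+v^2/3$ gives
$1-e^{-w}\ge w/(1+w/2+w^2/12)$. Moreover,
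$$
\Bigl(1-\frac w8\Bigr)\Bigl(1+\frac w2+\frac{w^2}{12}\Bigr)
=1+\frac{3w}8+\frac{w^2}{48}-\frac{w^3}{96}\le\Bigl(1+\frac w8\Bigr)^3 .
$$
So the first result dominates the second, and two integrations from $w=0$
prove the claim. Hence any solution, and every $g_k$ with $k\ge1$,
satisfies (\ref{slope}).

Give the set $L(w)\le\tilde g\le w$ the distance
$\sup|\tilde g_1-\tilde g_2|/w^2$. The set is complete, and its diameter is
at most $1/16$. Since $we^{-L(w)}\le(7/8)^7$ and $I^4[F_0w]\le w^2/16$, the
map $\tilde g\mapsto G$ contracts this set with ratio $(7/8)^7/16<1/40$.
This proves existence, uniqueness and the first bound in (\ref{rate}).

Now write $F_0\,dz=\rho\,dw$. The function $\rho=F_0/F_3$ is nonincreasing
by (\ref{order}), and $e^{L-g}$ is nonincreasing by (\ref{slope}). So the
mean of $w^2$ over the spectrum $f$ is at most its mean with the density
$\frac78(1+w/8)^{-8}$, which is $64/15$. The same holds for $f_k$. The
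difference $f_k-f$ has constant sign, because the map reverses order. Also
$|f_k-f|\le\max(f,f_k)|g_k-g|$. This gives the second bound in
(\ref{rate}).

\bigskip
{\bf Equations for the parameters of the peak}
\medskip

Let $\varphi$ be the parabola, and put $\kappa=-2l\ge0$. The origin of $z$
is arbitrary, so the position of the maximum need not be known in advance.
Besides $w$ we use $D=I^4[F_0w]$. For $\kappa=0$ we have $w=e^\varphi/c^4$
and $D=w^2/16$. For $\kappa>0$ write $\varphi=a-r^2/2$ with
$r=\sqrt\kappa\,(z-z_0)$, and put
$$
M=\frac{\sqrt{2\pi}\,e^a}{\kappa^2},\quad
\gamma=\frac{e^{-r^2/2}}{\sqrt{2\pi}},\quad
\gamma_1=\int_{-\infty}^r\gamma,\quad
\gamma_2=\int_{-\infty}^r\gamma^2 .
$$
Both integrals are error functions. Differentiating four times, one checks
that
\begin{align*}
w&=\tfrac16M\,[(r^3+3r)\gamma_1+(r^2+2)\gamma],\\
D&=\tfrac1{36}M^2[(8r^3+60r)\gamma_2-(9r^2+12)\gamma_1^2
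-18r\gamma\gamma_1+(4r^2+19)\gamma^2].
\end{align*}

{\it Compute in turn
\begin{gather}
\ln\hat f=\max_z\Bigl(\varphi-w+D-\frac{w^3}{144}\Bigr),\label{m1}\\
\hat h=\sqrt{\kappa^2+2\hat f},\qquad \hat x_p=\sqrt{2/\hat h},\qquad
\hat p=\frac{\hat h-\kappa}{\hat h+\kappa},\label{m2}\\
\hat\omega=(1-\hat p)\frac{1+\hat\omega}{1+3\hat\omega}
+\hat p\,\frac{2+\hat\omega}{4+6\hat\omega},\qquad
\hat n=\sqrt{\hat f(\hat h-\kappa)(1+\hat\omega)},\label{m3}\\
\frac{\hat h\hat x^2}2+\frac{\hat n\hat x^3}6+\frac{\hat f\hat x^4}{24}=1,
\qquad \hat N=\hat n+0.883\,\hat f\hat x ,\label{m4}
\end{gather}
where $\hat\omega$ and $\hat x$ are the unique positive roots. Then, for
every $l\le0$ and every amplitude of the source,
\begin{equation}\label{main}
e^{-0.00231}\le\frac{\hat f}{f_m}\le1,\qquad
1\le\frac{\hat x_p}{x_p}\le1.0006,\qquad
0.9915\le\frac{\hat N}N\le1.0075 .
\end{equation}}

The proof has five steps. The function $u=\ln f=\varphi-g$ is strictly
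concave, and a star marks values at its maximum.

\medskip
{\it 1. The height.}
By (\ref{slope}),
$$
1-w+\frac{w^2}2-\frac{w^3}6\le e^{-g}\le(1+w/8)^{-8}\le1-w+\frac{9w^2}{16}.
$$
Substitute this into (\ref{bal}) and use (\ref{chain}):
\begin{equation}\label{two}
\frac12I^4[F_0w^2]-\frac{w^4}{1536}\le g-w+D\le\frac{w^3}{144}.
\end{equation}
The right inequality gives $\hat f\le f_m$.

To use the left one, put $\lambda=b_0/b_4$ at $z_*$. There $\varphi'=g'$,
so $\lambda=w\,dg/dw\ge w/(1+w/8)$. Since $\lambda\le1$, it follows that
$w_*\le8/7$ and $\lambda\ge7w_*/8$.

Integration by parts gives $F_{j-1}=\varphi'F_j+j\kappa F_{j+1}$, that is,
\begin{equation}\label{rec}
(b_j-b_0)/j=\kappa/b_{j+1},\qquad j\ge1 .
\end{equation}
The right side is nonincreasing in $j$, so $b_i\ge b_0+(b_4-b_0)i/4$ for
$i\le4$. Further, $3b_0/b_4$ is the mean of $v>0$ with weight
$v^2\exp(-v-\kappa v^2/(2b_0^2))$. It is therefore nonincreasing in $z$
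while $b_0>0$. Consequently, for $z\le z_*$,
$$
b_i\ge\mu_ib_4,\qquad \mu_i=1-(4-i)\tau,\qquad \tau=(1-\lambda)/4 .
$$
In the proof of (\ref{chain}) we now also have
$w(X_{i-1})\ge U_i^{1/\mu_i}w(X_i)$. So at $z_*$
$$
\frac{I^4[F_0w^2]}{w^3}\ge\prod_{i=1}^4\frac{\mu_i}{\mu_i+2}
=\frac{(1-2\tau)(1-3\tau)}{81(1-\tau/3)(1-2\tau/3)}
\ge\frac{1-4\tau}{81}=\frac\lambda{81}.
$$
The left side of (\ref{two}) at $z_*$ is thus at least
$(7/1296-1/1536)w^4\ge w^4/211$. Hence
$$
\ln(f_m/\hat f)\le\max_{w>0}\Bigl(\frac{w^3}{144}-\frac{w^4}{211}\Bigr)
<0.00231 .
$$

{\it 2. The width.}
Put $n=If$ and $y=I^2f$, so that $u''=-\kappa-y$. The equation
$u''''=-e^u$ has the usual energy integral of fourth-order equations of this
type (see, e.g., \cite{PT}). Here it reads
\begin{equation}\label{energy}
f-nu'=y(\kappa+y/2).
\end{equation}
Indeed, both sides vanish at $-\infty$ and have derivative $n(\kappa+y)$.
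For $h=-u''(z_*)=\kappa+y_*$ this gives the exact relation
\begin{equation}\label{curv}
h^2=\kappa^2+2f_m .
\end{equation}
The bound for $\hat x_p$ now follows from step 1.

\medskip
{\it 3. The droplets formed before the maximum.}
Use $s=\ln(y_*/y)\ge0$ as time, and denote $d/ds$ by a dot. Put
$$
\delta=1-\frac{fy}{n^2},\quad
\omega=\frac{\delta\,n^2}{(\kappa+y/2)y^2},\quad
p=\frac y{y+2\kappa},\quad q=1-p .
$$
The function $f$ is log-concave, so (\ref{order}) applied to $f$ gives
$\delta\ge0$. As $s\to\infty$ we have $g\to0$, and then $\delta\to0$ by
(\ref{rec}). Eliminating $u'$ by (\ref{energy}), one finds
\begin{equation}\label{sys}
\dot\omega=(1+\delta+p)\omega-(1-\delta),\quad
\dot\delta=-\delta(1-\delta)\Bigl(\frac1\omega-1\Bigr),\quad
\dot p=-pq .
\end{equation}
At $s=0$, relation (\ref{energy}) gives
\begin{equation}\label{peak}
\omega_*=\frac{\delta_*}{1-\delta_*},\qquad
n_*^2=f_m(h-\kappa)(1+\omega_*),\qquad p_*=\frac{h-\kappa}{h+\kappa}.
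\end{equation}
We have $0<\omega\le1$. Indeed, from a zero $\omega$ would become negative.
From a value above $1$, both $\omega$ and $\delta$ would increase for ever,
contrary to $\delta\to0$. Thus $\delta\le\delta_*\le1/2$.

Compare $\omega$ with
$$
\Omega=qA+pB,\qquad A=\frac1{1+2\delta},\qquad
B=\frac{2-\delta}{4+2\delta}.
$$
Note that $A/2\le B\le A$. By (\ref{sys}), the difference
$\eta=\omega-\Omega$ satisfies
$$
\dot\eta=\Lambda\eta+R,\qquad
\Lambda=1+\delta+p+\frac{\delta(1-\delta)|\partial_\delta\Omega|}{\omega\Omega},
\qquad R=qR_A+pR_B-C,
$$
where
\begin{gather*}
R_A=\frac{2\delta^2(4\delta-1)}{(1+2\delta)^2},\qquad
R_B=\frac{\delta^3(10-\delta)}{2(2+\delta)^2(2-\delta)},\\
C=pq\,\delta(1-\delta)\Bigl(\frac2{1+2\delta}-\frac4{4-\delta^2}\Bigr)
\frac{A-B}\Omega .
\end{gather*}

For $0\le\delta\le1/2$ we have $R_B\ge0$, $(A-B)/\Omega\le1/(2-p)$, and
$$
-R_A\le0.0107,\qquad
\frac{\delta(1-\delta)(1-2\delta)}{1+2\delta}\le0.07 .
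$$
The two maxima are attained near $\delta=0.15$ and $\delta=0.17$. Therefore
$$
-R\le q\Bigl(0.0107+\frac{0.07p}{2-p}\Bigr)\le\frac{1+p}{80}
\le\frac\Lambda{80}.
$$
The middle inequality is equivalent to $36-254p+468p^2\ge0$, and this
quadratic has no real root. If $\eta-1/80$ were ever positive, it would grow
exponentially. But $\eta$ is bounded, so $\eta\le1/80$. In particular
$\delta_*/(1-\delta_*)\le1/(1+2\delta_*)+1/80$. This improves the range to
$\delta\le3/8$, $\omega_*\le0.6$, and in this range $C\ge0$.

For the opposite bound put $\nu=\eta+\delta^3/3$. Then
$$
\dot\nu=\Lambda\nu+R-\tfrac13\delta^3S,\qquad
S=\Lambda+3(1-\delta)(1/\omega-1).
$$
Suppose $\nu<0$. Then $\omega<\Omega\le A$, so $1/\omega-1\ge2\delta$.
Also $|\partial_\delta\Omega|\ge2(qA^2+pB^2)\ge2\Omega^2$. Hence
$S\ge1+\delta+p+8\delta(1-\delta)$. Note that $R_B\le\frac58\delta^3$.
\begin{itemize}
\item If $\delta\le1/4$, then $R_A\le0$ and
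$R\le\frac58p\delta^3\le\frac13\delta^3S$.
\item If $1/4\le\delta\le3/8$, then $R_A/\delta^3$ increases and stays below
$0.88$, while $S\ge2.75$. Again $R\le\frac13\delta^3S$.
\end{itemize}
So $\dot\nu\le\nu$ whenever $\nu<0$. Since $\nu$ is bounded, $\nu\ge0$. We
have shown that
\begin{equation}\label{eta}
-\delta^3/3\le\omega-\Omega\le1/80 .
\end{equation}

Let $\bar\omega$ and $\bar n$ be given by (\ref{m2}), (\ref{m3}) with $f_m$
in place of $\hat f$. The equation for $\bar\omega$ is $\omega=\Omega$ with
$\delta=\omega/(1+\omega)$ and $p=p_*$. Under this substitution
$\omega-\Omega$ has derivative at least $1$ in $\omega$, so
$\omega_*-\bar\omega$ lies between $0$ and $\eta_*$. The smallest possible
root is $(\sqrt{57}-3)/12>0.379$, attained at $p=1$. By (\ref{eta}),
$$
\frac{1+\omega_*}{1+\bar\omega}\le1+\frac1{80\cdot1.379},\qquad
\frac{1+\bar\omega}{1+\omega_*}\le1+\frac{\delta_*^3(1-\delta_*)}3\le1.011 .
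$$
With (\ref{peak}) this gives
\begin{equation}\label{left}
0.9954\le\bar n/n_*\le1.0055 .
\end{equation}

{\it 4. The droplets formed after the maximum.}
Their number is $f_mQ$, where $Q=\int_0^\infty e^{-V}dx$ and
$$
V(x)=u(z_*)-u(z_*+x)=\frac{hx^2}2+\frac{n_*x^3}6
+\int_0^x\frac{(x-v)^3}6f_me^{-V(v)}dv .
$$
Since $-u''$ increases,
\begin{equation}\label{share}
f_mQ\le f_m\sqrt{\pi/(2h)}\le n_* .
\end{equation}
Clearly $V\le W:=hx^2/2+n_*x^3/6+f_mx^4/24$. Let $W(x_1)=1$, and let
$\alpha_2,\alpha_3,\alpha_4$ be the three terms of $W(x_1)$. From
$f_m\le h^2/2$, $n_*^2\le0.8h^3$, $x_1^2\le2/h$ and (\ref{share}) we get
$$
\alpha_4\le\frac1{12},\qquad
\alpha_3^2\le\frac8{45}(1-\alpha_3)^3,\qquad
\frac{\alpha_4}{\alpha_3}=\frac{f_mx_1}{4n_*}\le\frac1{2\sqrt\pi}<0.283 .
$$
The second inequality implies $\alpha_3\le0.27$.

Below $\Gamma(\cdot)$ is Euler's function. Apply Jensen's inequality with
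the density $e^{-v^{5/2}}/\Gamma(7/5)$ on $v>0$. For this density
$\E v^{5/2}=2/5$ and $\E v^j=\Gamma(2(j+1)/5)/\Gamma(2/5)$. For $j=2,3,4$
these moments are below $0.41394$, $0.40282$, $0.45083$. Since
$\alpha_4<0.283\,\alpha_3$, we have $\E W(x_1v)\le0.41394$. Thus
$$
Q/x_1\ge\Gamma(7/5)\,e^{0.4-0.41394}>0.8749 .
$$

For the upper bound, note that $1-e^{-V(v)}\le(v/x_1)^2$ for $v\le x_1$.
Hence $V_1:=V(x_1)\ge1-\alpha_4/15\ge179/180$. The function $V(x)/x^2$ is
increasing and convex, because $x(1-v/x)_+^3$ is so for each $v\ge0$. Put
$\beta=x_1V'(x_1)/V_1$. Since $V'\le W'$,
$$
2\le\beta\le(2+\alpha_3+2\alpha_4)/V_1<5/2 .
$$
Convexity and Bernoulli's inequality give
$$
V(x_1v)\ge V_1v^2\bigl(1+(\beta-2)(v-1)\bigr)\ge V_1v^\beta .
$$
So $Q/x_1\le\Gamma(1+1/\beta)V_1^{-1/\beta}
\le\Gamma(7/5)\sqrt{180/179}<0.8898$. Together the two bounds give
\begin{equation}\label{right}
0.9923\le0.883\,x_1/Q\le1.0093 .
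\end{equation}

{\it 5. The total number.}
We have $N=n_*+f_mQ$. Consider $n+0.883f_mx$, where $x$ solves
$hx^2/2+nx^3/6+f_mx^4/24=1$. Its derivative in $n$ lies in $[0,1]$, because
$0\le-f_m\,\partial x/\partial n\le f_mx^2/(6h)\le1/6$. Let $\bar N$ be its
value at $n=\bar n$. By (\ref{left}) and (\ref{right}),
$$
-0.0046\,n_*-0.0077f_mQ\le\bar N-N\le0.0055\,n_*+0.0093f_mQ .
$$
In view of (\ref{share}), $0.99385\le\bar N/N\le1.0074$.

It remains to pass from $f_m$ to $\hat f$. Differentiate
(\ref{m2})--(\ref{m4}) with respect to $\ln\hat f$. The derivative of
$\ln(\hat h-\kappa)$ is $(\hat h+\kappa)/(2\hat h)\in[1/2,1]$. The
derivative of $\hat p$ is $\hat p\kappa/\hat h\in[0,1]$, and
$d\hat\omega/d\hat p\in[-1/2,0]$. So the derivative of $\ln\hat n$ lies in
$[1/2,1]$, and that of $\ln\hat x$ in $[-1/2,0]$. Hence
$0\le d\ln\hat N/d\ln\hat f\le1$. By step 1,
$e^{-0.00231}\le\hat N/\bar N\le1$. This completes the proof of
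(\ref{main}).

\bigskip
{\bf The linear source as the extreme case}
\medskip

For $\varphi=\mathrm{const}+cz$, a shift and a change of scale show that
$N_1=c^3$ and $N=Kc^3$, with a universal constant $K$. With $c=1$, equations
(\ref{m1})--(\ref{m4}) give
$$
\hat f=0.3914,\quad \hat x_p=1.503,\quad \hat n=0.6911,\quad
\hat x=1.2745,\quad \hat N=1.1316 .
$$
So $1.123<K<1.142$, in agreement with the numerical solution in
\cite{Various}. In the same units \cite{Simple} gives $f_m=1/e=0.368$,
$x_p=(4e)^{1/4}=1.816$ and $N=(4e)^{1/4}\sqrt\pi/e=1.184$. The last value
exceeds $K$ by between $3.7\%$ and $5.5\%$. The Gaussian approximation has
$x_p^4f_m=4$, whereas the exact relation (\ref{curv}) requires
$x_p^4f_m=2$.

To compare other sources with the linear one we need the following
principle.

{\it Let $f$ and $\tilde f$ solve (\ref{bal}) with continuously
differentiable sources $\varphi$ and $\tilde\varphi$. Suppose that $\varphi$
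is concave as above, and that $\varphi-\tilde\varphi$ is nondecreasing and
bounded below by a positive constant. Then $\tilde N\le N$.}

The right side of (\ref{bal}) reverses order, but order is preserved when
the current number of droplets $m=If$ is taken as the independent variable.
Let $z(m)$ be the inverse function and $P(m)=f(z(m))$. Then $P(0+)=0$ and
$$
\frac{dP}{dm}=\varphi'(z(m))-Y(m),\qquad
Y(m)=g'(z(m))=\frac12\int_0^m\Bigl(\int_{m'}^m\frac{dv}{P(v)}\Bigr)^2dm' .
$$
The same holds with tildes. Near $-\infty$ we have $f>\tilde f$, so
$z(m)<\tilde z(m)$ for small $m$.

Let $(0,m_0]$ be the largest interval, possibly empty, on which
$\tilde P\le P$. Suppose that $m_0<\min(N,\tilde N)$. The difference
$\tilde z-z$ is nondecreasing up to $m_0$, so it is positive on some
interval $(m_0,m_1]$. On that interval
$\tilde\varphi'(\tilde z)\le\varphi'(\tilde z)\le\varphi'(z)$. Let
$\theta\in[0,1]$ be the supremum of $(1-P/\tilde P)_+$ there. Then
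$\tilde Y\ge(1-\theta)^2Y$, and integration gives
$$
\theta\le2\theta\sup_{m_0<m\le m_1}\frac1{P(m)}\int_{m_0}^mY\,dm' .
$$
The supremum tends to zero as $m_1\to m_0$. For $m_0>0$ this is clear. For
$m_0=0$ it holds because $Y\to0$, while $m/P$ is nondecreasing by
log-concavity of $f$. Thus $\theta=0$ for $m_1$ close to $m_0$, contrary to
the choice of $m_0$. So $\tilde P\le P$ on $(0,\min(N,\tilde N))$. Finally,
$P\to0$ as $m\to N$, while $\tilde P$ is positive on $(0,\tilde N)$. Hence
$\tilde N\le N$.

{\it For every concave source,
\begin{equation}\label{sharp}
N_1\le N\le KN_1,\qquad N_1=\int F_0e^{-F_4}dz .
\end{equation}
The upper bound is attained by the linear source.}

The lower bound follows from $g\le w$. For the upper one, regard $g$ as an
increasing function of $w$, and put
$$
t=\ln w,\qquad \tilde f(t)=e^{t-g},\qquad H=g-I_t^4\tilde f ,
$$
where $I_t$ denotes integration in $t$. Then $\tilde f$ solves (\ref{bal})
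in the time $t$, with source $t-H(t)$. By (\ref{chain}) with
$\psi=-e^{-g}$,
$$
\frac{dg}{dt}=w\,\frac{I^3[F_0e^{-g}]}{F_3}
\ge w\,\E e^{-g(wU_1U_2U_3)}=I_t^3\tilde f .
$$
So $H$ is nondecreasing, and $H(-\infty)=0$. Comparison with the source
$t+1$ yields
$$
\int_0^\infty e^{-g}dw=\int\tilde f\,dt\le K .
$$
The function $\rho=F_0/F_3$ is nonincreasing, and $e^{w-g}$ is
nondecreasing. Chebyshev's inequality for the probability measure
$e^{-w}dw$ gives
$$
N=\int_0^\infty\rho\,e^{w-g}e^{-w}dw
\le\int_0^\infty\rho\,e^{-w}dw\int_0^\infty e^{-g}dw\le N_1K .
$$

Thus the expectation of \cite{Simple} that the linear source is the least
favorable case holds for the first iteration, in sharp form and for all
concave sources. Whether the error of the Gaussian formula of \cite{Simple}
is itself monotone in $l$ is not decided here. Equations
(\ref{m1})--(\ref{m4}) need no such property, since the bounds (\ref{main})
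are uniform in $l$.

\end{document}
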